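\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\title{Willmore surfaces in the 4-sphere with large normal degree.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\sloppy

\begin{abstract}\noindent
A closed Willmore surface in the 4-sphere, of genus $g$ and with normal degree $|\nu|>4(g-1)$, is known to come from holomorphic data if $g\le1$ or if it is minimal. We show that this fails in general. By constructing a surface together with its transform we obtain, for each $\epsilon>0$, closed immersed Willmore surfaces with $|\nu|>(6-\epsilon)(g-1)$ which have no dual surface and whose sequence of transforms is infinite in both directions.
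\end{abstract}

{\bfseries Key words}: {\em Willmore surface, transform, Willmore sequence, normal bundle, loop group}.

{\bfseries Subject class}: 53A31, 53C42, 53C43.

\section{Introduction}

Let $f:\Sigma\to S^4$ be a Willmore immersion of a closed oriented surface of genus $g$, and let $\nu$ be the degree of its normal bundle. At each point there is one 2-sphere which touches $f$ and has the same mean curvature vector. The derivative of this family of spheres splits into two parts $A$ and $Q$, and the kernel of $A$ and the image of $Q$ each pick out a point of the sphere. Unless they degenerate, these points trace out new Willmore surfaces $f^+$ and $f^-$, and the two constructions undo each other \cite{bflpp}. Repeating them gives the {\it Willmore sequence} of $f$. If the sequence stops, then $f$ is either the twistor projection of a holomorphic curve in $\C P^3$, for one of the orientations of $S^4$, or the compactification of a minimal surface in $\R^4$ with planar ends \cite{lp}. In these two cases we say that $f$ {\it comes from holomorphic data}.

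The topology of $f$ can force this to happen. Extending work of Bryant \cite{br} in $S^3$, Ejiri \cite{ej}, Musso \cite{mu} and Montiel \cite{mo} showed that every Willmore sphere comes from holomorphic data (see \cite{mpw} for spheres in higher codimension). Leschke, Pedit and Pinkall \cite{lpp} proved the same for tori with $\nu\ne0$. These are exactly the cases $g\le1$ of the condition
\begin{equation}\label{bound}
|\nu|>4(g-1).
\end{equation}
For minimal surfaces of the round $S^4$ this condition suffices in every genus, because the two isotropic components of the Hopf differential are holomorphic sections of line bundles of degree $4(g-1)\pm\nu$. Leschke and Pedit \cite{lp} deduced the results on spheres and tori from an energy estimate along the Willmore sequence. Their estimate does not stop the sequence when $g\ge2$, and it leaves open the question whether every Willmore surface satisfying \eqref{bound} comes from holomorphic data.

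We answer this question in the negative (Theorem \ref{main}). Our examples are free of branch points, and $|\nu|/(g-1)$ may be taken as close to $6$ as we please. They have no dual surface in the sense of \cite{br,ej}, and we know of no earlier closed immersed Willmore surface of genus $g\ge2$ in $S^4$ with that property. We do not decide whether some larger function of $g$ could replace the right hand side of \eqref{bound}.

The Willmore sequence has an analogue in the work of Bolton and Vrancken \cite{bv}, who study two mutually inverse transforms of minimal surfaces in $S^5$. They describe a surface and its transform by one system in which the two play the same role, so that a solution yields the pair. For Willmore surfaces the corresponding object is a field of rank one endomorphisms of $\C^4$, whose image gives $f$ and whose kernel gives $f^+$. This lets us start from a degenerate pair, in which $f$ is a branched cover of a round sphere and $f^+$ is a point, and deform it. The flat connections attached to this field are those of \cite{lpp,bo}. We produce them by the method of \cite{dpw}, which H\'elein \cite{he} adapted to Willmore surfaces. Solving the monodromy problem by the implicit function theorem, with small residues, is an idea of Traizet \cite{tr} and of Heller, Heller and Traizet \cite{hht}. The last possible branch points are excluded by Baker's theorem on logarithms.

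\section{Willmore surfaces and their transforms}

We regard $V=\HH^2$ as a right vector space over the quaternions, whose units are $\qi,\qj,\qk$, and we take $S^4=\HH P^1$. Right multiplication by $\qi$ makes $V$ into $\C^4$, and right multiplication by $\qj$ is an antilinear map $J$. For a complex linear endomorphism $M$ we put $M^\dagger=JMJ^{-1}$. We call $M$ {\it real} if $M^\dagger=M$, that is, if it is a quaternionic $2\times2$ matrix. The component in $\C$ of $y\in\HH=\C\oplus\qj\C$ is written $y_\C$. If $z$ is a complex coordinate, then $\partial=\partial/\partial z$, $\bar\partial=\partial/\partial\bar z$ and $*dz=i\,dz$.

A map $f$ into $S^4$ is a quaternionic line bundle $L\subset V$, and its derivative is $\delta\psi=d\psi\bmod L$. For a field $S$ of real endomorphisms with $S^2=-1$ we set
$$
A=\tfrac14(S\,dS+*dS),\qquad Q=\tfrac14(S\,dS-*dS).
$$
Then $dS=2(*Q-*A)$, $*A=SA=-AS$ and $*Q=-SQ=QS$. If $V_\pm$ are the $\pm i$-eigenspaces of $S$, with projections $\pi_\pm$, then for a section $\psi$ of $V_+$,
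\begin{equation}\label{hopf}
A\psi=\pi_-\bar\partial\psi\,d\bar z,\qquad Q\psi=\pi_-\partial\psi\,dz.
\end{equation}

We use the following facts from \cite[Chapters 5, 6, 8 and 9]{bflpp}. For a conformal immersion $f$ there is a unique $S$, the {\it mean curvature sphere}, such that
\begin{equation}\label{mcs}
SL=L,\qquad *\delta=S\delta=\delta S,\qquad Q|_L=0,
\end{equation}
and then $\im A\subset L$. The immersion is Willmore if and only if $d{*A}=0$, and it is a twistor projection if and only if $A\equiv0$ or $Q\equiv0$. For any other Willmore immersion the transforms $f^+=\ker A$ and $f^-=\im Q$ are defined on a dense open set. Each is either constant or, on a dense open set, a conformal Willmore immersion. In the latter case $Q^+=A$ and $A^-=Q$ respectively, so that $(f^+)^-=f$ and $(f^-)^+=f$. Surfaces with a dual satisfy $AQ\equiv0$.

\begin{lemma}\label{lem1}
Let $f$ be a Willmore immersion of a connected surface with $AQ\not\equiv0$. Then $f$ does not come from holomorphic data, and its Willmore sequence is infinite in both directions.
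\end{lemma}

\begin{proof}
Clearly $f$ is not a twistor projection. Suppose that $S$ preserves a constant line $L_\infty$. Then so do $A$ and $Q$. Where $L\ne L_\infty$ we get $AL_\infty\subset L\cap L_\infty=0$ and $QV=QL_\infty\subset L_\infty$, so $AQ\equiv0$. Hence no such line exists. In particular $f$ is not minimal in any $\R^4\subset S^4$, and $f^\pm$ are not constant.

It remains to see that $f^\pm$ inherit the hypothesis. The line $L=\im Q^+$ is preserved by $S^+$, and $A=Q^+$ shows that $S=-S^+$ on $L$. If $A^+Q^+\equiv0$ then $A^+|_L=0$, so $dS^+L\subset L$ and $S^+$ commutes with $\delta$. Thus $-S^+$ satisfies \eqref{mcs}, and so equals $S$. This gives $AQ=Q^+A^+=0$, a contradiction. The argument for $f^-$ is obtained by replacing $L$ with its annihilator in $V^*$, which interchanges $A$ and $Q$ up to sign and transposition.
\end{proof}

\section{A symmetric description of the pair}

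Let $\cA$ be the Banach algebra of loops $\sum M_m\lambda^m$, $|\lambda|=1$, of complex endomorphisms of $V$ with $\sum(1+|m|)|M_m|<\infty$. Let $\cA_+$ be the subalgebra without negative powers. A loop is real if all its values are real. As $\cA$ is the direct sum of $\cA_+$ and the space of real loops vanishing at $\lambda=1$, multiplication
$$
(F,b)\mapsto Fb,\qquad F\in\cA^\times\hbox{ real},\quad F(1)=I,\quad b\in\cA_+^\times,
$$
is a real analytic diffeomorphism onto an open set $\cO\subset\cA^\times$. This set is invariant under left multiplication by invertible real loops. We write $b=b_0+\lambda b_1+\cdots$. We also fix the complex covectors
$$
w(\psi_1,\psi_2)=(\psi_1+\psi_2)_\C,\qquad w_1(\psi_1,\psi_2)=(\psi_1)_\C,
$$
both of which vanish on the complex plane $\cV=\qj\C\oplus\qj\C$.

Suppose that $\Psi=Fb$ is a holomorphic map from a domain in $\C$ into $\cO$ with
\begin{equation}\label{pot}
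\Psi^{-1}\Psi'=\lambda^{-1}\varphi\,h\otimes w+\xi_0+O(\lambda),\qquad wh=0,\qquad w\xi_0h=0,
\end{equation}
where $\varphi$ is a holomorphic function and $h$ is a nowhere zero holomorphic vector. Put
$$
D=\frac d{dz}+\xi_0,\qquad \psi=b_0h,\qquad f=\psi\HH,\qquad \Phi=\varphi\,b_0(h\otimes w)b_0^{-1}.
$$
The form $F^{-1}dF=b\Psi^{-1}d\Psi\,b^{-1}-db\,b^{-1}$ is real and vanishes at $\lambda=1$. It is therefore equal to $(\lambda^{-1}-1)\Phi\,dz+(\lambda-1)\Phi^\dagger d\bar z$, and its integrability condition is
\begin{equation}\label{int}
\partial\Phi^\dagger=[\Phi,\Phi^\dagger]=-\bar\partial\Phi.
\end{equation}
Comparing constant terms in the two expressions for $F^{-1}dF$ gives
\begin{equation}\label{db}
\bar\partial b_0=\Phi^\dagger b_0,\qquad \partial(b_0e)\equiv b_0De\pmod{\C\psi}
\end{equation}
for each holomorphic vector $e$ with $we=0$.

\begin{lemma}\label{lem2}
The map $f$ is immersive exactly where $b_0Dh\notin\psi\HH$. At a point where
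\begin{equation}\label{trans}
J\psi\notin b_0\ker w,
\end{equation}
this is equivalent to $Dh\notin\C h$. Where $f$ is immersive it is conformal and Willmore, and it has $AQ\ne0$ at those points where also $\varphi\,w\xi_0Dh\ne0$.
\end{lemma}

\begin{proof}
By \eqref{db} we have $\bar\partial\psi=\Phi^\dagger\psi\in\C J\psi$, and so
\begin{equation}\label{delta}
\delta\psi=b_0Dh\,dz\bmod L.
\end{equation}
This proves the first statement, and the second follows because $wh=wDh=0$.

Where $f$ is immersive, the planes $V_+=\C\psi+\C\,\partial\psi$ and $V_-=JV_+$ are complementary. Let $S=\pm i$ on $V_\pm$. By \eqref{hopf} and \eqref{delta}, $S$ satisfies \eqref{mcs}. We have $\im\Phi\subset V_+\subset\ker\Phi$, and \eqref{int} gives $\bar\partial\partial\psi=\Phi\Phi^\dagger\psi+\Phi^\dagger\partial\psi$. Hence $A=\Phi^\dagger d\bar z$ on $V_+$, so by reality $A=\Phi\,dz+\Phi^\dagger d\bar z$. Now \eqref{int} shows that $d{*A}=0$. Finally, by \eqref{hopf} and \eqref{db}, $AQ$ sends $\partial\psi$ to $dz^2$ times
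$$
\Phi\,\partial^2\psi=\varphi\,(wD^2h)\,\psi=\varphi\,(w\xi_0Dh)\,\psi .
$$
\end{proof}

Thus $f=\im\Phi+\im\Phi^\dagger$ and $f^+=\ker\Phi\cap\ker\Phi^\dagger$. The substitution $\Phi\mapsto-\Phi^t$ preserves \eqref{int} and exchanges the roles of the two surfaces. Condition \eqref{trans} says that $f$ and $f^+$ are distinct at the point in question.

\section{A degenerate pair}

In this section we find the data from which the deformation starts. We first need real loops with constant spectrum, which will serve as residues.

Let $\alpha,\beta$ be non-zero real numbers with $\Delta=\alpha^2-\beta^2\ne0$, and let $I_1,I_2$ be unit imaginary quaternions. Put $a_1=\alpha I_1$, $a_2=\beta I_2$, $c=(a_1-a_2)^{-1}$ and $X=\diag(a_1,a_2)$. The characteristic polynomial of $X$ on $\C^4$ is $\chi=(x^2+\alpha^2)(x^2+\beta^2)$. For a column $v=(y_1,y_2)\in V$, consider
\begin{equation}\label{Y}
Y(\lambda)=X+(\lambda^{-1}-1)\,v\otimes w+(\lambda-1)(v\otimes w)^\dagger ,
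\end{equation}
which is the quaternionic matrix $X+v(\lambda^{-1}-1)(1,1)$. For real $x$ define
\begin{align*}
P&=(x+\Delta c+a_1)(x-a_1)=(x+\Delta c+a_2)(x-a_2)=P_1+\qj P_2,\\
Z&=(x+\Delta c+a_1)y_1+(x+\Delta c+a_2)y_2=Z_1+\qj Z_2,
\end{align*}
where $P_l,Z_l$ are complex polynomials. The map $v\mapsto Z$ is a bijection onto the polynomials of degree at most one, and $(1,1)(x-X)^{-1}v=P^{-1}Z$. Also $\Delta c+a_1=-c^{-1}a_2c$, so $|P|^2=\chi$. Hence
\begin{equation}\label{char}
\det(x-Y)=\chi\,|1-(\lambda^{-1}-1)P^{-1}Z|^2=\chi-(\lambda^{-1}-1)R-(\lambda-1)\bar R,
\end{equation}
where $R=\bar P_1Z_1+\bar P_2Z_2+Z_1\bar Z_1+Z_2\bar Z_2$ and the bar conjugates coefficients.

The equation $R=0$ has the solution $Z=-\qj P_2$, that is, $2Z\qi=[\qi,P]$. Multiplying out shows that this solution is
\begin{equation}\label{sol}
2y_1\qi=\Delta[a_1,c\qi c],\qquad 2y_2\qi=-\Delta[a_2,c\qi c].
\end{equation}
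The derivative of $R$ there is $\dot Z\mapsto\bar P_1\dot Z_1-P_2\bar{\dot Z}_2$. It is injective if $\bar P_1$ and $P_2$ are coprime.

We now specialise to
\begin{equation}\label{base}
I_1=\frac{\qi+\qj}{\sqrt2},\quad I_2=\frac{\qi-\qj}{\sqrt2},\quad \alpha=\frac{r(1+u)}2,\quad\beta=\frac{r(1-u)}2,
\end{equation}
where $r\ne0$ and $0<u\le\frac13$, and we introduce the functions
$$
\sigma=\frac{2u}{1+u^2},\qquad \gamma=2\sigma-u=\frac{u(3-u^2)}{1+u^2}.
$$
Then $0<\gamma<1$, and \eqref{sol} becomes
\begin{equation}\label{eta}
v=(\qj\eta_1,\qj\eta_2),\qquad \eta_1=r\sigma(1+\gamma)/\sqrt8,\qquad\eta_2=r\sigma(1-\gamma)/\sqrt8 .
\end{equation}
Moreover
$$
P_1=x^2-\frac{i\sigma ru}{\sqrt2}\,x+\alpha\beta\,\frac{1-u^2}{1+u^2},\qquad P_2=-\frac{\sigma r}{\sqrt2}\,x+i\sigma\alpha\beta .
$$
At the root of $P_2$ the value of $\bar P_1$ is $\alpha\beta(1-6u^2+u^4)/(2+2u^2)\ne0$. So \eqref{eta} is a non-degenerate zero of $v\mapsto R$.

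We next assemble several such residues. Let $u_k=1/(2k+3)$ for $0\le k\le n$. Given $r_1,\dots,r_n$, we write $\av\phi=\sum_{k=1}^nr_k\phi(u_k)$, we put $r_0=-\av1$, and we impose the linear conditions
\begin{equation}\label{bal}
\av{u-u_0}=\av\sigma=\av{\sigma\gamma}=0.
\end{equation}
A subscript $k$ indicates that $(r,u)=(r_k,u_k)$, except that $v_0$ is defined separately below. Then \eqref{bal} gives $\sum_{k=0}^nX_k=0$ and $\sum_{k=1}^nv_k=0$. For $k\ge1$ let $p_k=1/\sigma_k$, and let $B_k=X_k-v_k(1,1)$ be the constant coefficient of $Y_k$. The $p_k$ are distinct. Put $p_0=\infty$ and
\begin{equation}\label{vB}
v(z)=\sum_{k=1}^n\frac{v_k}{z-p_k},\qquad B(z)=\sum_{k=1}^n\frac{B_k}{z-p_k},\qquad h(z)=v(z)\prod_{k=1}^n(z-p_k),
\end{equation}
together with $v_0=\sum_{k=1}^np_kv_k$ and $B_0=-\sum_{k=1}^nB_k$. For the present data $B_0=X_0$ and
\begin{equation}\label{v0}
v_0=-\frac{r_0}{\sqrt8}\big(\qj(1-u_0),\qj(1+u_0)\big).
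\end{equation}
Thus $h$ is a polynomial of degree $n-2$ with leading coefficient $v_0$. We write $v(z)=(\qj\eta_1(z),\qj\eta_2(z))$ and $h=(\qj h_1,\qj h_2)$. The map $h\HH$ is a branched cover of a round sphere. Together with the point $\ker w\cap J\ker w$ it forms our degenerate pair.

From \eqref{eta} we have $\alpha_k/\sqrt2=\eta_{1k}+(1+p_k)\eta_{2k}$ and $\beta_k/\sqrt2=(p_k-1)\eta_{1k}-\eta_{2k}$. Since $\sum_{k=1}^n\eta_{lk}=0$, it follows that for $e=(\qj c_1,\qj c_2)\in\cV$,
\begin{equation}\label{wB}
\begin{aligned}
wB(z)e&=z\big(\eta_1(z)c_2-\eta_2(z)c_1\big),\\
w_1B(z)e&=\eta_1(z)c_2-(1+z)\eta_2(z)c_1 .
\end{aligned}
\end{equation}
In particular
\begin{equation}\label{wBv}
wB(z)v(z)=0,\qquad w_1B(z)v(z)=-z\,\eta_1(z)\eta_2(z).
\end{equation}
(As a condition on the $p_k$, the first equation has the form of the scattering equations \cite{chy}, and our choice is their familiar rational solution in four dimensions.) The leading terms of the second equation at the punctures show that
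\begin{equation}\label{out}
B_kv_k\notin\cV,\qquad 0\le k\le n.
\end{equation}

\begin{lemma}\label{lem3}
If $n$ is large enough, \eqref{bal} has a rational solution with the following properties.
\begin{enumerate}
\item None of $r_0,\dots,r_n$ is zero.
\item The polynomials $h_1,h_2$ are coprime, and the map $[h_1:h_2]$ is unramified at $0,p_0,\dots,p_n$ and at the zeros of $h_1h_2(h_1+h_2)$.
\item If $G(\theta)=\av{u/(u\cos\theta+i\sin\theta)}$, then $G$ and $(|G|^2)''$ are non-zero at $\theta=\pi/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rational points are Zariski dense in the solution space $\mathcal R$ of \eqref{bal}, so we need only show that each property holds generically. Let $\mathcal S$ be the span of $u-u_0$, $\sigma$ and $\sigma\gamma$. The rational functions of $u$ which occur below have degrees bounded independently of $n$. So for large $n$, a linear combination of them which vanishes at $n-1$ of the points $u_k$ is zero. It follows that no $r_k$, $k\ge1$, vanishes identically on $\mathcal R$, and that functions which are independent modulo $\mathcal S$ give independent linear forms on $\mathcal R$.

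An element of $\mathcal S$ which is finite at $\infty$ is a combination of $\sigma$ and $\sigma\gamma$. These have zeros of order $1$ and $2$ at $u=0$, and values $0$ and $-2$ at $\infty$. Hence $\mathcal S$ contains neither $1$ nor $u^2/(1+u^2)$. Nor does it contain a non-zero element of the space $\mathcal T$ of functions which vanish at $\infty$ and to second order at $0$. In particular $r_0\not\equiv0$.

For $z\in\C\setminus\{p_k\}$, the forms $\eta_1(z),\eta_2(z)$ are given, up to a constant, by $\sigma^2(1\pm\gamma)/(z\sigma-1)\in\mathcal T$. They are therefore independent. By a dimension count, $h_1$ and $h_2$ are generically coprime. By Bertini's theorem, $h_1$, $h_2$ and $h_1+h_2$ generically have simple zeros. Ramification at $0$, at $p_k$ ($k\ge1$) and at $\infty$ amounts respectively to
$$
\av{\sigma^2}\av{\sigma^3\gamma}=\av{\sigma^3}\av{\sigma^2\gamma},\qquad
\sum_{m\ne0,k}\frac{r_m\sigma_m(\gamma_m-\gamma_k)}{p_k-p_m}=0,\qquad
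\av1\av{\gamma/\sigma}=\av\gamma\av{1/\sigma}.
$$
None of these is an identity on $\mathcal R$. The four functions in the first lie in $\mathcal T$, and they are independent because $\sigma$ is invariant under $u\mapsto1/u$ while $\gamma$ is not. The second involves the non-zero element $\sigma^2(\gamma-\gamma_k)/(p_k\sigma-1)$ of $\mathcal T$. In the third, $\gamma/\sigma$ is the only function with a double pole at $\infty$, so $\av{\gamma/\sigma}$ can be varied on its own.

Finally, at $\theta=\pi/4$ the conditions \eqref{bal} give $G=\sqrt2\av{u^2/(1+u^2)}$, which is real and generically non-zero. So $\frac12(|G|^2)''=G\re G''+|G'|^2$. The function defining $\re G''$ has triple poles at $u=\pm i$, while the others have at most double poles there. Hence $\re G''$ can be varied on its own.
\end{proof}

From now on we fix such a solution, scaled so that each $1/(|r_k|u_k)$ is an integer.

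\section{Deforming the pair}

We keep $\alpha_k,\beta_k$ fixed and let the other data vary near the above values. The variables are the unit imaginary quaternions $I_1,I_2$, subject to $I_1\in\R\qi+\R\qj$, the vectors $v_1,\dots,v_n\in V$, subject to $\sum v_k=0$, and the points $p_3,\dots,p_n\in\C$. They form a manifold of real dimension $(8n-5)+2(n-2)$. The matrices $X_k=\diag(\alpha_kI_1,\beta_kI_2)$, $0\le k\le n$, always commute and have sum zero.

For $k\ge1$ we now let $Y_k$ be the loop \eqref{Y} plus a correction $U_k\in\cA_+$ with $U_k(1)=0$. We put $Y_0=-\sum_{k=1}^nY_k$, which lies in $\cA_+$. As before $B_k$ is the constant coefficient of $Y_k$, and $v(z)$, $B(z)$, $h(z)$, $v_0$ are defined as in \eqref{vB}. For small real $t$ let $\Psi$ be the solution of
\begin{equation}\label{ode}
\Psi^{-1}\Psi'=-it\sum_{k=1}^n\frac{Y_k}{z-p_k},\qquad\Psi|_{z=i}=I,
\end{equation}
on the universal cover of $\C\setminus\{p_1,\dots,p_n\}$.

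Let $\cL\subset\C$ be the space of linear combinations, with algebraic coefficients, of logarithms of non-zero algebraic numbers. It is closed under complex conjugation. Coordinates on $V$ are taken in the basis $(1,0),(\qj,0),(0,1),(0,\qj)$.

\begin{lemma}\label{lem4}
For small $t$ the variables and the $U_k$ may be chosen, analytically in $t$ and reducing to the data of Section 4 at $t=0$, so that:
\begin{enumerate}
\item the monodromy of $\Psi$ consists of real loops;
\item $\det(x-Y_k(\lambda))=\chi_k(x)$ for $0\le k\le n$, and $wB_k^jv_k=0$ for $k\ge1$, $j\ge0$;
\item $wB(z)v(z)\equiv0$;
\item the coordinates of $dv_k/dt$ at $t=0$ lie in $\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=z-p_k$, or $s=1/z$ if $k=0$. For small $t$ there are no resonances, so the method of Frobenius gives
\begin{equation}\label{frob}
\Psi=C_k\,s^{-itY_k}H_k(s),\qquad H_k(0)=I,
\end{equation}
on a fixed punctured disc, reached from $z=i$ along a fixed path. Here $C_k$ and $H_k$ take values in $\cA^\times$, are analytic in all the data, and equal $I$ when $t=0$. The monodromy about $p_k$ is $\exp(2\pi t\tilde Y_k)$, where $\tilde Y_k=C_kY_kC_k^{-1}$. At $\lambda=1$ everything commutes, so $\tilde Y_k(1)=X_k$.

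We first solve $\tilde Y_k-\tilde Y_k^\dagger=0$ for $k\ge1$. At $t=0$ the left side is $U_k-U_k^\dagger$. The map $U\mapsto U-U^\dagger$ is an isomorphism from $\{U\in\cA_+:U(1)=0\}$ onto $\{W\in\cA:W^\dagger=-W,\ W(1)=0\}$. So the implicit function theorem determines the $U_k$ as analytic functions of $t$ and the variables, vanishing at $t=0$. This gives the first statement. Taking the logarithm of the monodromy about $\infty$ shows that $\tilde Y_0$ is real as well.

The coefficients of $\det(x-Y_k)$ are now real on the unit circle. They have at most a simple pole at $\lambda=0$, since $v_k\otimes w$ has rank one, and no pole if $k=0$. Hence
$$
\det(x-Y_k)=\chi_k-(\lambda^{-1}-1)R_k-(\lambda-1)\bar R_k,
$$
where $R_0=0$ and $R_k(x)=w\operatorname{adj}(x-B_k)v_k$ for $k\ge1$. The second statement is thus equivalent to the vanishing of the polynomials $R_1,\dots,R_n$, which have degree at most $3$.

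These polynomials satisfy five real linear relations. The coefficient of $x^3$ in $R_k$ is $wv_k$, so the real parts of these coefficients have sum zero. Next, let $\pi$ be the spectral projection of $X_k$ for the eigenvalue $i\alpha_k$. It does not depend on $k$. Differentiating the determinant at $\lambda=1$ gives $(R_k-\bar R_k)(i\alpha_k)=-\chi_k'(i\alpha_k)\tr(\pi Y_k'(1))$. Since $\sum_{k=0}^nY_k=0$, this and the same argument for $i\beta_k$ yield
$$
\sum_{k=1}^n\frac{(R_k-\bar R_k)(i\alpha_k)}{\chi_k'(i\alpha_k)}=0,\qquad
\sum_{k=1}^n\frac{(R_k-\bar R_k)(i\beta_k)}{\chi_k'(i\beta_k)}=0 .
$$
A real cubic may take arbitrary complex values at $i\alpha_1$ and $i\beta_1$, so the five relations are independent. Therefore $(R_1,\dots,R_n)$ lies in a fixed space of real dimension $8n-5$.

Once the $R_k$ vanish, $q(z)=wB(z)v(z)$ has only simple poles and is $O(z^{-3})$ at $\infty$. It then vanishes as soon as its residues $q_3,\dots,q_n$ at $p_3,\dots,p_n$ do. So the system $R_1=\dots=R_n=0$, $q_3=\dots=q_n=0$ has as many equations as variables, and it holds at $t=0$ by Section 4. We show that its linearisation there is injective. Let $(\dot I_l,\dot v_k,\dot p_k)$ be in the kernel.

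At $t=0$ the $R_k$ are given by \eqref{char} and do not involve the $p_k$. Let $v_k(I_1,I_2)$ be the solution \eqref{sol}. As it is non-degenerate, $\dot v_k$ is its derivative in the direction $(\dot I_1,\dot I_2)$. Hence the sum $(y_1,y_2)=\sum_{k=1}^nv_k(I_1,I_2)$ has zero derivative in that direction. On $S^2\times S^2$ consider
$$
\mathbf p=\sum_{k=1}^n\Delta_kc_k,\qquad\mathcal E=\re(\qi\,\mathbf p).
$$
If $I_l$ moves with velocity $[e,I_l]$, where $e$ is imaginary, then by \eqref{sol} the rate of change of $\mathcal E$ is $-2\re(ey_l\qi)$. So \eqref{base} is a critical point of $\mathcal E$, and $(\dot I_1,\dot I_2)$ is in the null space of the Hessian.

Now $\mathbf p$ is equivariant under $SO(3)$, and $|\mathbf p|=|G(\theta)|$, where $2\theta$ is the angle between $I_1$ and $I_2$. As local coordinates on $S^2\times S^2$ we may take $\theta$, the unit vector $\mathbf p/|\mathbf p|$, and an angle of rotation about $\mathbf p$. In these coordinates $\mathcal E$ is $|G(\theta)|$ times a height function on the 2-sphere. By Lemma \ref{lem3}, the null space is spanned by the rotation about $\mathbf p$, which is parallel to $\qi$. This rotation moves $I_1$ out of $\R\qi+\R\qj$. Hence $\dot I_l=0$ and $\dot v_k=0$.

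It remains to move the poles while keeping $B_k$ and $v_k$ fixed. Put $g_l=\sum_{k=1}^n\dot p_k\eta_{lk}/(z-p_k)$. The residues of \eqref{wB} give $\dot q=g_2\eta_1(z)-g_1\eta_2(z)$. This function is $O(z^{-3})$ and has at most simple poles, at $p_1$ and $p_2$ only, so it is zero. As $h_1,h_2$ are coprime of degree $n-2$, we get $g_l=\mu\,\eta_l(z)$ for a polynomial $\mu$ of degree at most one. Then $\dot p_k=\mu(p_k)$, and $\dot p_1=\dot p_2=0$ forces $\mu=0$. The implicit function theorem now gives the second and third statements.

For the last statement, note that all the data at $t=0$ are algebraic. To first order $\Psi=I-it\sum_mY_m\log\frac{z-p_m}{i-p_m}$, so for $k\ge1$,
$$
\tilde Y_k=Y_k-it\sum_{m\ne0,k}[Y_m,Y_k]\log\frac{p_k-p_m}{i-p_m}+O(t^2).
$$
Hence, at $t=0$, the partial derivatives $\partial U_k/\partial t$ are polynomials in $\lambda$ whose coefficients have entries in $\cL$. The partial derivatives of the $R_k$ and $q_k$ with respect to $t$ therefore have coefficients in $\cL$. Their Jacobian with respect to the variables is injective and has algebraic entries, so the derivatives of the variables lie in $\cL$.
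\end{proof}

\section{Closing the surface}

We now let $1/t$ be a large integer and put $n_k=1/(t|r_k|u_k)$. The eigenvalues of $-itn_kY_k$ are then the integers $\pm(k+1)$, $\pm(k+2)$. At $\lambda=1$ the monodromy of $\Psi$ is a finite abelian group $\Gamma$, in which the generator $\exp(2\pi tX_k)$ has order $n_k$. Let $\Sigma\to\C P^1$ be the corresponding Galois cover. Its genus satisfies
\begin{equation}\label{genus}
2g-2=|\Gamma|\Big(n-1-\sum_{k=0}^n\frac1{n_k}\Big).
\end{equation}

For small $t$ the polynomial $h$ has no zeros. By Lemma \ref{lem4}, equation \eqref{ode} has the form \eqref{pot} with $\xi_0=-itB(z)$. A monodromy $M$ is real, so it preserves $\cO$ and replaces $b$ by $M(1)b$. Thus $\psi=b_0h$, wherever it is defined, descends to $\Sigma$ and is $\Gamma$-equivariant. Outside fixed discs about the punctures, $\Psi\to I$ uniformly on a fundamental domain as $t\to0$, so $\Psi\in\cO$ there. The next lemma deals with the discs. We use the coordinate $\zeta=s^{1/n_k}$ on $\Sigma$. We put $\tilde h=sv$ if $k\ge1$ and $\tilde h=s^{-2}v$ if $k=0$, so that $\tilde h=v_k$ at $s=0$.

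\begin{lemma}\label{lem5}
There is $\rho>0$ such that, for all small $t$ as above, $\Psi\in\cO$ for $0<|s|\le\rho$, and $f=\psi\HH$ extends to a Willmore immersion of the disc $|\zeta|^{n_k}\le\rho$. Moreover $\zeta^{-d}b_0\tilde h$ is smooth and non-zero at $\zeta=0$, where $d=k+1$ if $k\ge1$ and $d=-2$ if $k=0$.
\end{lemma}

\begin{proof}
Let $\Xi=-iY_k/(|r_k|u_k)$. This loop is continuous in $t$ at $t=0$, and $s^{-itY_k}=\zeta^\Xi$. Its eigenvalues $d_1<d_2<d_3<d_4$ have successive differences $1$, $2k+2$, $1$. The vectors $\ep_1=v_k$ and $\ep_2=B_kv_k$ are independent by \eqref{out}, and lie in $\ker w$ by Lemma \ref{lem4}. Complete them, continuously in $t$, to a basis with $\ep_3\in\ker w$.

If $k\ge1$, let $\Lambda=\diag(\lambda^{-1},\lambda^{-1},1,1)$ in this basis, let $\mathcal F$ be the flag defined by $(\ep_3,\ep_4,\ep_1,\ep_2)$, and let $m=3$. If $k=0$, let $\Lambda=I$, let $\mathcal F$ be defined by $(\ep_1,\ep_2,\ep_3,\ep_4)$, and let $m=1$. In both cases $d=d_m$. We claim that $\Lambda^{-1}\Xi\Lambda\in\cA_+$. We claim further that, if $\Xi_0$ is its value at $\lambda=0$ and $\kappa_j$ is an eigenvector of $\Xi_0$ for $d_j$, then $\mathcal F$ is defined by a basis
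\begin{equation}\label{LU}
e_j=\kappa_j+\sum_{j'>j}L_{j'j}\kappa_{j'}\qquad\hbox{with }L_{m+1,m}\ne0 .
\end{equation}

For $k\ge1$, the covectors $w$ and $wB_k$ are independent by \eqref{wB}. Since $wB_k^jv_k=0$ for all $j$, their common kernel is the span of $\ep_1,\ep_2$ and is invariant under $B_k$. This gives the first claim. It also shows that, in the order $(\ep_3,\ep_4,\ep_1,\ep_2)$, the matrix $\Xi_0$ has non-zero entries just below the diagonal and zeros further down. So $\mathcal F$ is defined by $\ep_3,\Xi_0\ep_3,\Xi_0^2\ep_3,\Xi_0^3\ep_3$. In particular $\ep_3$ has a non-zero component along each $\kappa_j$, and \eqref{LU} holds with $e_j$ a multiple of $\prod_{j'<j}(\Xi_0-d_{j'})\ep_3$.

For $k=0$ the first claim is clear. At $t=0$, the matrix $\Xi_0$ is a multiple of $X_0$, and $\qj\C$ is not invariant under $I_1$ or $I_2$. So $v_0$ has a non-zero component along each $\kappa_j$, and $w\kappa_4\ne0$. This persists for small $t$. It makes the $j$-dimensional member of $\mathcal F$ complementary to the span of $\kappa_{j+1},\dots,\kappa_4$ for each $j$, and it gives $L_{21}\ne0$.

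Define $K(\zeta)$ by $Ke_j=\zeta^{-d_j}\zeta^{\Xi_0}e_j$. By \eqref{LU}, $K$ is polynomial in $\zeta$ and is invertible for all $\zeta$. The loop $K^{-1}\Lambda^{-1}\zeta^\Xi\Lambda$ lies in $\cA_+^\times$, and its value at $\lambda=0$ multiplies $e_j$ by $\zeta^{d_j}$. Conjugating by $\Lambda$, we see that for $\zeta\ne0$
$$
E=\Lambda K^{-1}\Lambda^{-1}\zeta^\Xi\in\cA_+^\times,\qquad E|_{\lambda=0}\,\ep_1=\zeta^d\ep_1,\qquad E|_{\lambda=0}\ker w=\ker w .
$$
Let $T(s)$ send $\ep_1$ to $\tilde h(s)$ and fix $\ep_2,\ep_3,\ep_4$. Then $T(0)=I$ and $wT=w$. By \eqref{frob},
\begin{equation}\label{hat}
\hat\Psi:=\Psi TE^{-1}=C_k\big(\zeta^\Xi H_kT\zeta^{-\Xi}\big)\Lambda K\Lambda^{-1}.
\end{equation}
The spectral projections of $\Xi$ are bounded in $\cA$, uniformly in $t$. So the bracket is $I+O(|\zeta|^{n_k-2k-4})$. When $n_k\ge4k+8$, this is both $I+O(|s|^{1/2})$ and $I+O(\zeta^2)$. Thus $\hat\Psi$ is holomorphic at $\zeta=0$, and it satisfies \eqref{pot} with $\ep_1$ in place of $h$. If $\rho$ and $t$ are small, it is uniformly close on $|s|\le\rho$ to the value $\hat\Psi^0(\zeta)$ of $\Lambda K\Lambda^{-1}$ at $t=0$.

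We show that $\hat\Psi^0$ lies in $\cO$ and satisfies \eqref{trans} for all $|\zeta|\le1$. At $t=0$, by \eqref{eta} and \eqref{v0}, we have $v_k=(\qj\eta_1,\qj\eta_2)$ for real numbers $\eta_1,\eta_2$ of the same sign. Consider the positive definite quaternionic Hermitian form
$$
(y,y')=\bar y_1y_1'/|\eta_1|+\bar y_2y_2'/|\eta_2|,
$$
and let $\omega$ be the complex symplectic form given by its component in $\qj\C$. The row $(1,1)$ is $\pm\qj(v_k,\cdot\,)$. Since $(\lambda^{-1}-1)\qj$ is imaginary, $Y_k(\lambda)$ is skew-adjoint at $t=0$. Also $\ker w$ is the $\omega$-orthogonal of $v_k$.

So for $\zeta\ne0$, $\zeta^\Xi$ is a smooth loop in $Sp(4,\C)$, and we may apply the Iwasawa decomposition \cite[Chapter 8]{ps}. This says that, for a compact connected group, each smooth loop in the complexification is uniquely and smoothly the product of a based loop in the compact group and a loop extending holomorphically to the unit disc. For $Sp(2)$, it shows that the factors of $\hat\Psi^0(\zeta)=F\hat b$ with respect to $U(4)$ have two properties: $F$ takes values in $Sp(2)$, and $\hat b_0\ker w$ is the $\omega$-orthogonal of $\hat b_0\ep_1$. As these factors are continuous in $\zeta$, both properties hold at $\zeta=0$ too. The first says that $\hat\Psi^0\in\cO$. The second gives \eqref{trans}, because $\omega(y,Jy)\ne0$ for $y\ne0$.

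By compactness, for small $\rho$ and $t$ the map $\hat\Psi=F\hat b$ lies in $\cO$ and satisfies \eqref{trans} on $|s|\le\rho$. Hence $\Psi\in\cO$ for $s\ne0$, and $b_0\tilde h=\zeta^d\,\hat b_0\ep_1$. This proves the last statement and extends $f$ smoothly.

It remains to apply Lemma \ref{lem2}. For $s\ne0$, in the coordinate $s$,
$$
sD\tilde h=s\,\frac{d\tilde h}{ds}-it\big(B_k+O(s)\big)\tilde h .
$$
At $s=t=0$ the vectors $\tilde h$ and $d\tilde h/ds$ span $\cV$, by Lemma \ref{lem3}, and $B_k\tilde h\notin\cV$ by \eqref{out}. The three vectors stay independent for small $s$ and $t$, so $D\tilde h\notin\C\tilde h$. At $\zeta=0$, \eqref{hat} gives $\hat\Psi^{-1}d\hat\Psi/d\zeta=\Lambda K^{-1}K'\Lambda^{-1}$. Here $K^{-1}K'(0)$ sends $e_1$ to $L_{21}e_2$ and $e_3$ to $L_{43}e_4$, and it annihilates $e_2$ and $e_4$. So the image of $\ep_1$ under the constant coefficient of $\hat\Psi^{-1}d\hat\Psi/d\zeta$ has a non-zero $\ep_2$-component. Thus $f$ is immersive at $\zeta=0$ as well.
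\end{proof}

We now have a smooth map $f:\Sigma\to S^4$. Away from the punctures it is close to a branched cover, and we must check that the branch points have disappeared.

\begin{lemma}\label{lem6}
For all small $t$ as above, $f$ is a Willmore immersion with $AQ\not\equiv0$.
\end{lemma}

\begin{proof}
Suppose that for a sequence $t\to0$ the map $f$ fails to be immersive over a point $z_t$. By Lemma \ref{lem5} and equivariance, we may assume that $z_t\to z_*$ in the complement of the punctures, and that $b_0\to I$ near $z_*$. Write $h=h^0+th^1+O(t^2)$, and recall that $Dh=h'-itBh$. By Lemma \ref{lem2}, the derivative of $h^0$ at $z_*$ lies in $h^0\HH\cap\cV=\C h^0$. So $z_*$ is a ramification point of $[h_1:h_2]$. It is algebraic, and by Lemma \ref{lem3} neither $z$ nor $h_1h_2(h_1+h_2)$ vanishes there.

Since $wJh^0=-(\bar h_1+\bar h_2)\ne0$ at $z_*$, condition \eqref{trans} holds at $z_t$ for small $t$. Hence $Dh=\mu_th$ at $z_t$, where $\mu_t$ tends to the algebraic number $\mu=h_1'(z_*)/h_1(z_*)$. We apply $w_1$, which annihilates $h^0$ identically, divide by $t$ and pass to the limit. Using \eqref{wBv}, we find that at $z_*$,
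$$
(w_1h^1)'-\mu\,w_1h^1=-iz\,h_1h_2\prod_{k=1}^n(z-p_k)^{-1}.
$$
Because $w_1v_k=0$ at $t=0$, the coefficients of $w_1h^1$ are algebraic combinations of the numbers $w_1\,dv_k/dt$. So the left side lies in $\cL$ by Lemma \ref{lem4}, while the right side is a non-zero algebraic number. This contradicts Baker's theorem \cite[Chapter 2]{ba}, according to which every non-zero element of $\cL$ is transcendental.

Thus $f$ is an immersion, and it is Willmore by Lemma \ref{lem2}. As $t\to0$, \eqref{wB} shows that $wBDh$ tends to $z(h_1h_2'-h_2h_1')\prod(z-p_k)^{-1}$, which is not identically zero. Hence $AQ\not\equiv0$.
\end{proof}

\section{The normal degree}

Let $\ell\subset L$ be the complex line bundle spanned by $\psi$. Its degree is the sum of the orders of $\psi=b_0h$, which has no zeros or poles away from the punctures. There are $|\Gamma|/n_k$ points over $p_k$. By Lemma \ref{lem5}, the order at each of them is $k+1$ if $k\ge1$. At the points over $\infty$ it is $-2-(n-2)n_0$, since $h$ is $z^{n-2}\tilde h$ times a unit there. Therefore
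$$
\deg\ell=|\Gamma|\Big(2-n-\frac2{n_0}+\sum_{k=1}^n\frac{k+1}{n_k}\Big).
$$

The pullback of $TS^4$ is $\operatorname{Hom}_\HH(L,V/L)=\operatorname{Hom}_\C(\ell,V/L)$. The complex rank two bundle $V/L$ is isomorphic to its conjugate, so it has degree zero, and the pullback has degree $-2\deg\ell$. By \eqref{delta}, $df$ embeds $T\Sigma$ in it as a complex line subbundle. So, for a suitable orientation of $S^4$,
$$
\nu=-2\deg\ell+2g-2=|\Gamma|\big(3n-5+O(t)\big).
$$
As $t\to0$ we have $|\Gamma|\to\infty$. By \eqref{genus} it follows that $g\to\infty$ and
$$
\frac{\nu}{g-1}\longrightarrow\frac{2(3n-5)}{n-1}=6-\frac4{n-1}.
$$
Since $n$ may be any sufficiently large integer, Lemmas \ref{lem1} and \ref{lem6} give our result.

\begin{theorem}\label{main}
For every $\epsilon>0$ there are closed connected oriented surfaces $\Sigma$ of arbitrarily large genus $g$, and smooth Willmore immersions $f:\Sigma\to S^4$, whose normal degree satisfies
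$$
|\nu|>(6-\epsilon)(g-1),
$$
which have no dual surface, and whose Willmore sequence is infinite in both directions. These immersions are neither twistor projections of holomorphic curves nor compactifications of minimal surfaces in $\R^4$. In particular, the inequality $|\nu|>4(g-1)$ does not imply that a Willmore surface comes from holomorphic data.
\end{theorem}

\end{document}
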